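\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathcal{P}}\newcommand{\QC}{\mathcal{Q}}\newcommand{\BC}{\mathcal{B}}
\newcommand{\MC}{\mathcal{M}}\newcommand{\VC}{\mathcal{V}}\newcommand{\TC}{\mathcal{T}}
\newcommand{\FC}{\mathcal{F}}\newcommand{\GC}{\mathcal{G}}\newcommand{\LC}{\mathcal{L}}
\newcommand{\DC}{\mathcal{D}}\newcommand{\QS}{\mathscr{Q}}\newcommand{\BS}{\mathscr{B}}
\newcommand{\Enum}{\mathcal{E}_{\mathcal{P}}}
\DeclareMathOperator{\Bases}{Bases}\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}\DeclareMathOperator{\conv}{conv}
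\DeclareMathOperator{\vertex}{vert}\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cone}{cone}

\title{A Short Proof of the Periodic Step-Polynomial Representation\\
for Counting Integer Points in Parametric Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Enum(y)$ be the number of integer points in the polytope
$\PC_y=\{x\colon Ax\le b+By\}$. Gribanov, Malyshev, Pardalos \& Zolotykh proved
that $\Enum$ is a piece-wise step-polynomial with periodic coefficients, and
bounded the cost of constructing and evaluating it. We give a short and
elementary proof of their theorem, including its complexity bounds.

\medskip\noindent\textbf{The proof has three steps:}

1) The chambers are the cells of one hyperplane arrangement;

2) One identity between indicator functions gives both the vertices of $\PC_y$
and the counting formula, on chambers of all dimensions;

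3) The periodic coefficients are read off one product of truncated power series.

\medskip\noindent
The resulting algorithm is deterministic, and its cost is linear, instead of
cubic, in the largest rank-order sub-determinant of $A$.
\end{abstract}

\noindent\textbf{Keywords:} Parametric Integer Programming, Counting Problem,
Bounded Sub-Determinants, Chamber Decomposition, Polar Decomposition

\section{Introduction}

Counting the integer points of a polytope that depends on parameters is a basic
task in the analysis of loop nests \cite{CL,VSBLB}. Gribanov, Malyshev, Pardalos
\& Zolotykh \cite{GMPZ} found a representation of the counting function that is
efficient when the constraint matrix has small sub-determinants. The purpose of
this paper is to prove their main theorem with as little machinery as possible.

\subsection{Main problem statement}

Let $A\in\ZZ^{m\times n}$ with $n=n_x\ge1$, $B\in\QQ^{m\times n_y}$, $b\in\QQ^m$, and
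\begin{equation}\tag{Canon-Form}\label{canon}
\PC=\{(x,y)\in\RR^{n+n_y}\colon Ax\le b+By\}.
\end{equation}
Put $\Pi(x,y)=y$, $\PC_y=\{x\colon (x,y)\in\PC\}$ and
$\Enum(y)=|\PC_y\cap\ZZ^n|$. The problem is to preprocess $(A,B,b)$ so that the
values $\Enum(y)$ can be computed quickly.

For $t\in\RR^m$, write $\MC(t)=\{x\colon Ax\le t\}$, so that $\PC_y=\MC(b+By)$.
We assume throughout that some non-empty $\PC_y$ is bounded. Then $Ax\le0$
forces $x=0$, so $A$ has rank $n$ and every $\MC(t)$ is bounded.

\begin{definition}
Let $a_1,\dots,a_m$ be the rows of $A$. A \emph{base} is a set $\BC$ of $n$ row
indices with $\det A_\BC\ne0$. It is \emph{$t$-feasible} if
$v_\BC(t):=A_\BC^{-1}t_\BC$ lies in $\MC(t)$. A vector $t$ is
\emph{non-degenerate} if $\MC(t)\neq\emptyset$ and exactly $n$ inequalities are
tight at each vertex of $\MC(t)$. We put $\VC_\BC(y)=v_\BC(b+By)$.
\end{definition}

\begin{definition}
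Let $\Delta=\max_\BC|\det A_\BC|$ and $\nu=\max_{t\in\QQ^m}|\vertex\MC(t)|$. Let
$\mu$ be the largest size of a triangulation of $\cone(A^\top)$ into cones
$\cone(A_\BC^\top)$, and let $f_k$ be the number of $k$-faces of $\PC$. Finally, put
\[
d=\dim\Pi(\PC),\qquad h=\max\{1,f_{d-1}\}\quad(h=1\text{ if }d=0).
\]
\end{definition}

As in \cite{GMPZ}, we count arithmetic operations, including rounding and table
access, and $O^*(\cdot)$ hides a factor polynomial in the size $\phi$ of
$(A,B,b)$. All numbers in our preprocessing have size $\poly(\phi)$.

\subsection{Structure of this work}

The rest of this section surveys earlier work. Section~\ref{repr} states the
theorems, Section~\ref{review} compares the two proofs, and Section~\ref{special}
records two special cases. The whole proof is contained in
Sections~\ref{prelim}--\ref{mainproof}.

\subsection{Survey on the non-parametric case}

Barvinok \cite{Barv} showed that counting is polynomial in fixed dimension. He
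writes the generating function as a short sum of rational functions, restricts it
to a generic curve, and extracts a constant term. For varying dimension,
Gribanov \& Malyshev \cite{GM} treat each cone by dynamic programming over
Gomory's group \cite{Gomory}. This was improved to $O(\nu^2n^4\Delta^3)$
operations by Gribanov, Shumilov, Malyshev \& Zolotykh \cite{GSMZ}. Dakhno et
al.\ \cite{Dakhno} removed the randomness and a further factor $n$.

Dadush et al.\ \cite{Dadush} recently gave a simple algorithm for systems in the
standard form, based on binary expansion of the variables. It is parameterized by
the number of equations and the entries of $A$, and it does not produce a formula
in the parameters. Truncated power series have been used to evaluate Todd
polynomials by De~Loera, Haws \& K\"oppe \cite{DHK}, and Sylvester waves by Xin
\& Zhang \cite{XZ}.

\subsection{Survey on the general parametric case}

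Clauss \& Loechner \cite{CL} described $\Enum$ on integer parameters by
quasi-polynomials on chambers. Verdoolaege et al.\ \cite{VSBLB} replaced these by
step-polynomials, and bounded the number of chambers by means of the hyperplanes
spanned by projected faces of $\PC$. Periodic step-polynomials were introduced in
\cite{GMPZ}. We know of no proof of Theorem~\ref{main} other than the one given there.

\begin{definition}\label{chdef}
A \emph{chamber decomposition} of $\PC$ is a finite family $\QS$ of rational
polyhedra whose relative interiors partition $\Pi(\PC)$, with a set of bases
$\Bases(\QC)$ for each $\QC\in\QS$. For $y\in\relint\QC$, the combinatorial type
of $\PC_y$ must be constant, and
$\vertex\PC_y=\{\VC_\BC(y)\colon\BC\in\Bases(\QC)\}$. Different bases may give
the same vertex.
\end{definition}

Our main tool is the polar decomposition of Varchenko \cite{Var} and Lawrence
\cite{Law}. Berline \& Vergne \cite{BV} identified it with the Brianchon--Gram
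sum, and showed that it stays valid when a simple polytope degenerates at the
boundary of a chamber. Karshon, Sternberg \& Weitsman \cite{KSW} proved the
decomposition by showing that it does not depend on the polarizing vector and
then choosing a convenient one. Lemma~\ref{polar} below combines these two ideas,
and we prove it in full.

\section{The representation by piece-wise periodic step-polynomials}\label{repr}

\begin{definition}[\cite{GMPZ}]
A \emph{periodic step-polynomial} of \emph{length} $l$ is a sum of $l$ terms
$\pi(\TC(y))\cdot L(\TC(y))^k$. In each term, $\TC$ is the coordinate-wise floor
of an affine map, $L$ is linear, and $\pi$ is periodic. The \emph{degree} is the
largest exponent $k$. A function is a \emph{piece-wise periodic step-polynomial
on $\QS$} if it has this form on $\relint\QC$ for each $\QC\in\QS$.
\end{definition}

\begin{theorem}\label{main}
Let $\PC$ be given by \ref{canon}, and let $\PC_y$ be bounded for some
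$y\in\Pi(\PC)$. Then, on $\Pi(\PC)$, the function $\Enum$ is a piece-wise periodic
step-polynomial on a chamber decomposition $\QS$ of $\PC$. Moreover:
\begin{enumerate}
\item For a base $\BC$, let $S_\BC=P_\BC A_\BC Q_\BC$ be the Smith normal form of
$A_\BC$, with $P_\BC,Q_\BC$ unimodular. For $\QC\in\QS$ and $y\in\relint\QC$,
\begin{equation}\label{formula}
\Enum(y)=\sum_{\BC\in\Bases(\QC)}\ \sum_{k=0}^{n}
\pi_{\BC,k}\bigl(P_\BC\TC_\BC(y)\bigr)\cdot\bigl\langle c_\BC,\TC_\BC(y)\bigr\rangle^k .
\end{equation}
Here $\TC_\BC(y)=\lfloor A_\BC\VC_\BC(y)\rfloor=\lfloor b_\BC+B_\BC y\rfloor$, and
$c_\BC=A_\BC^{-\top}c$ for one fixed $c\in\ZZ^n$. The functions
$\pi_{\BC,k}\colon\ZZ^n\to\QQ$ are periodic modulo $S_\BC\ZZ^n$.

\item Suppose that the $(d-1)$-faces of $\PC$ are given by their tight
inequalities. Then the representation can be computed deterministically with
$O^*\bigl(h^d(h^2+\nu\Delta)\bigr)$ operations.

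\item On each chamber, its length is at most $\nu(n+1)$ and its degree is at most
$n$. A query at a rational $y\in\Pi(\PC)$ takes
$O\bigl(n_yh+\nu n(\log\Delta+n_y+1)\bigr)$ operations.
\end{enumerate}
\end{theorem}

The geometric part of the proof is the following statement.

\begin{theorem}\label{chambers}
Under the same assumptions, $\PC$ has a chamber decomposition with at most $8h^d$
chambers, in which each $\Bases(\QC)$ is the set of $t^0$-feasible bases for some
non-degenerate $t^0\in\QQ^m$. Given the $(d-1)$-faces, it can be computed with
$O^*\bigl(h^d(h^2+\nu)\bigr)$ operations. The chamber of a given point can then be
found with $O(n_yh)$ operations.
\end{theorem}

\begin{remark}[Relation to the original statement]\label{compare}
The proof in \cite{GMPZ} begins by passing to a full-dimensional $\PC$, so its
bounds refer to the case $d=n_y$, with $f_{n_y-1}$ read as $h$. Some such
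convention is necessary, because appending $n+2$ parameters that are fixed to zero
makes $f_{n_y-1}=f_{n_y}=0$. We have $\nu\le\mu$ (see Subsection~\ref{polarsub})
and $h^{d+2}\le h^{2d+1}$. So for $d=n_y\ge1$, Theorem~\ref{main} implies all the
bounds of \cite{GMPZ}, which are listed in Table~\ref{table}. It also covers
$d<n_y$ without changing $\PC$.

We have corrected some slips of notation. The source prints $b_\BC-B_\BC y$ and
$A_\BC=P_\BC S_\BC Q_\BC$, and asks for a constant combinatorial type on $\QC$,
where its proof uses $\relint\QC$. It also gives the range of $\pi_{\BC,k}$ as
$\QQ_{\ge0}$, which is impossible. Indeed, for the segment $-y_1\le x\le y_2$, we
have $\Enum(y)=\lfloor y_1\rfloor+\lfloor y_2\rfloor+1$, and all $\pi_{\BC,k}$ are
constants. Some chamber contains arbitrarily large discs, and there
\eqref{formula} forces $\pi_{\{1\},1}=-1/c$ and $\pi_{\{2\},1}=1/c$.
\end{remark}

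\section{Brief review of the obtained results}\label{review}

\textbf{Theoretical perspective.} The shape of \eqref{formula}, the use of the
group $\ZZ^n/S_\BC\ZZ^n$ and the choice of hyperplanes are those of \cite{GMPZ}.
Our contribution is a shorter route between them.
\begin{enumerate}
\item In \cite{GMPZ}, the full-dimensional chambers come from the algorithm of
\cite{CL}. The others are built by induction on dimension, with procedures that
remove duplicate vertices and chambers. Here the chambers are just sign vectors,
and Lemma~\ref{cells} shows that this is enough.

\item The formula is derived there from Brion's theorem, the
Lawrence--Khovanskii--Pukhlikov valuation, triangulation and polarity, with a
separate reduction for lower-dimensional $\PC_y$. Here all of this is replaced by
Lemma~\ref{polar} and a geometric series.

\item The numerators of the generating functions are computed there exactly, by a
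dynamic program that takes two appendices. Their length grows with $c$, so a short
$c$ has to be found by a randomized algorithm. We keep only the $n+1$ Taylor
coefficients that matter. Then an explicit $c$ suffices, and the computation is
the single product \eqref{product}.
\end{enumerate}

\noindent\textbf{Computational perspective.} The shorter proof also gives better
bounds, and it does not need the $n_y$-faces of $\PC$ as input.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & Gribanov et al.\ \cite{GMPZ} & this work\\
\hline
Chambers & $O(h^{2d})$ & $8h^d$\\
Preprocessing & $O^*\bigl(h^df_d+h^{2d}(h+\mu^2\Delta^3)\bigr)$
  & $O^*\bigl(h^d(h^2+\nu\Delta)\bigr)$\\
Length & $\mu(n+1)$ & $\nu(n+1)$\\
Query & $O\bigl(dh+\mu n(\log\Delta+d)\bigr)$ & $O\bigl(dh+\nu n(\log\Delta+d)\bigr)$\\
\hline
\end{tabular}
\caption{Comparison for $d=n_y\ge1$}\label{table}
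\end{table}

\section{The computational complexity in two special cases}\label{special}

\begin{corollary}
The integer points of a polytope $\{x\colon Ax\le b\}$ can be counted
deterministically with $O^*(\nu\Delta)$ operations.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} with $n_y=0$, so that $d=0$ and $h=1$.
\end{proof}

\begin{corollary}
Let $d=n_y\geq1$, $k=m-n$ and $H=\binom{m}{k-1}$. The representation of
Theorem~\ref{main} can be computed from $(A,B,b)$ alone with
$O^*\bigl(H^{n_y}(H^2+\binom mk\Delta)\bigr)$ operations.
\end{corollary}
\begin{proof}
We have $\nu\le\binom mk$. Each $(n_y-1)$-face is obtained by making some $n+1$
inequalities tight, so these faces can be listed by trying all $H$ choices.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Standard algorithms}

Besides linear algebra and textbook facts on faces of polyhedra, we use two results.
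\begin{itemize}
\item[(LP)] Take $N$ linear equations and weak or strict inequalities, each of
size $\poly(\phi)$. With $O^*(N)$ operations, one can find a solution of size
$\poly(\phi)$ or decide that there is none. This is the ellipsoid method
\cite[Theorem~6.4.9]{GLS}, with a separation oracle that scans the constraints.
Strict inequalities are handled by maximizing a common slack $\eta\le1$. In
particular, affine hulls of polyhedra, and a vertex of a polytope, can be found in
polynomial time.
\item[(SNF)] The Smith normal form of a non-singular integer matrix, with its
unimodular multipliers, can be computed in polynomial time \cite{KB}.
\end{itemize}

\subsection{Generic vectors and perturbation}

Call $c\in\RR^n$ \emph{generic} if, for every base $\BC$, all entries $c_{\BC,i}$,
$i\in\BC$, of $c_\BC=A_\BC^{-\top}c$ are non-zero. Generic vectors are dense. As in
\cite{Barv}, the moment curve provides an explicit one:
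\begin{equation}\label{cvec}
c=(1,M,\dots,M^{n-1}),\qquad M=n!\,\|A\|_{\max}^n+1 .
\end{equation}
Indeed, $\det A_\BC\cdot c_{\BC,i}=\langle c,u\rangle$ for a column $u\neq0$ of the
adjugate of $A_\BC$, and $\|u\|_\infty<M$. If $u_j$ is the first non-zero entry of
$u$, then $\langle c,u\rangle\equiv u_jM^{j-1}\not\equiv0\pmod{M^j}$.

The next lemma is the classical perturbation of Charnes \cite{Charnes}.

\begin{lemma}\label{perturb}
Given $t\in\QQ^m$ with $\MC(t)\ne\emptyset$, one can find in polynomial time a
non-degenerate $t^0\in\QQ^m$ such that every $t^0$-feasible base is $t$-feasible.
\end{lemma}
\begin{proof}
Put $t^0=t+(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)$ with $\varepsilon>0$,
so that $\MC(t^0)\supseteq\MC(t)$. For a base $\BC$ and $i\notin\BC$, the slack
$t^0_i-a_iv_\BC(t^0)$ is a polynomial in $\varepsilon$. Its coefficient at
$\varepsilon^i$ is $1$, and its constant term is $t_i-a_iv_\BC(t)$. Cramer's rule
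gives an integer $K$ of polynomial size such that the non-zero coefficients of all
these polynomials have absolute values in $[1/K,K]$. For $\varepsilon=1/(3K^2)$,
the lowest non-zero term outweighs the others. So the slack is non-zero, and it is
positive only if its constant term is non-negative.
\end{proof}

\subsection{The polar decomposition}\label{polarsub}

We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

\begin{lemma}\label{polar}
Let $t^0$ be non-degenerate, and let $\BS$ be the set of $t^0$-feasible bases. Let
$t\in\RR^m$ be such that all bases in $\BS$ are $t$-feasible. Then
$\vertex\MC(t)=\{v_\BC(t)\colon\BC\in\BS\}$, and for all generic $c$ and all $x\in\RR^n$,
\begin{equation}\label{LV}
[x\in\MC(t)]=\sum_{\BC\in\BS}\ \prod_{i\in\BC}\bigl([c_{\BC,i}>0]-[a_ix>t_i]\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$, and let $\sigma$ be the right-hand side of \eqref{LV}. Put
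$W=\{i\colon a_ix>t_i\}$ and $\BC^-=\{i\in\BC\colon c_{\BC,i}<0\}$. Expanding the
products gives
\[
\sigma=\sum_{I\subseteq W}(-1)^{|I|}\cdot
\bigl|\{\BC\in\BS\colon\BC^-\subseteq I\subseteq\BC\}\bigr| .
\]
Let $F_I$ be the face of $\MC(t^0)$ on which the inequalities in $I$ are tight. By
non-degeneracy, the vertex $v=v_\BC(t^0)$ lies in $F_I$ if and only if
$I\subseteq\BC$. In that case, for $u\in F_I$,
\[
\langle c,u\rangle=\langle c,v\rangle-\sum_{i\in\BC\setminus I}c_{\BC,i}\,(t^0_i-a_iu),
\]
and the slacks in this sum take arbitrary small non-negative values near $v$. So
$v$ maximizes $c$ on $F_I$ if and only if $\BC^-\subseteq I$, and it is then the
only maximizer. Hence exactly one $\BC\in\BS$ satisfies
$\BC^-\subseteq I\subseteq\BC$ if $F_I\neq\emptyset$, and none does otherwise. Thus
\[
\sigma=\sum_{I\subseteq W,\ F_I\ne\emptyset}(-1)^{|I|},
\]
which does not depend on $c$.

If $x\in\MC(t)$, then $W=\emptyset$ and $\sigma=1$. Suppose instead that $x$ lies
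outside $C=\conv\{v_\BC(t)\colon\BC\in\BS\}$. Then we may compute $\sigma$ with a
generic $c$ that strictly separates $x$ from $C$. For every $\BC\in\BS$,
\[
0<\langle c,x-v_\BC(t)\rangle=\sum_{i\in\BC}c_{\BC,i}\,(a_ix-t_i).
\]
Some term of this sum is positive, and the corresponding factor in \eqref{LV} is
$1-1$ or $0-0$. So $\sigma=0$.

The two cases exclude each other, so $\MC(t)\subseteq C$. The reverse inclusion
holds by assumption. This proves \eqref{LV}. It also identifies the vertices,
since every feasible base gives a vertex.
\end{proof}

The normal cones $\cone(A_\BC^\top)$, $\BC\in\BS$, of the simple polytope
$\MC(t^0)$ triangulate $\cone(A^\top)$, so $|\BS|\le\mu$. Together with
Lemmas~\ref{perturb} and~\ref{polar}, this gives $\nu\le\mu$.

\section{The chamber decomposition and a proof of Theorem~\ref{chambers}}

Let $\LC=\aff\Pi(\PC)$. For each $(d-1)$-face of $\PC$ whose projection spans a
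hyperplane of $\LC$, take a rational affine function whose zero set in $\LC$ is
that hyperplane. Call these functions $\ell_1,\dots,\ell_s$, where $s\le h$. Each
is found in polynomial time by (LP) and Gaussian elimination. A \emph{cell} is a
maximal non-empty subset of $\LC$ on which every $\ell_j$ has a constant sign $+$,
$0$ or $-$. A cell is the relative interior of its closure, which is a rational
polyhedron.

\begin{lemma}\label{cells}
For every base $\BC$, the set $\DC_\BC=\{y\colon\VC_\BC(y)\in\PC_y\}$ is a union of cells.
\end{lemma}
\begin{proof}
We have $\DC_\BC=\Pi(\FC)$, where $\FC$ is the face of $\PC$ on which the
inequalities in $\BC$ are tight. We may assume $\FC\ne\emptyset$. Among the faces
$\GC\supseteq\FC$ with $\dim\Pi(\GC)=d$, one of which is $\PC$, take a minimal one.

We claim that $\Pi$ is injective on $\aff\GC$. If not, some $e=(u,0)\ne0$ is
parallel to $\aff\GC$. Take $\xi\in\relint\FC$. Since $A_\BC u\ne0$, one of the
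points $\xi\pm\varepsilon e$ lies outside $\PC$, for every $\varepsilon>0$. So some
facet $\GC'$ of $\GC$ contains $\xi$ and is not parallel to $e$. Then
$\GC'\supseteq\FC$ and $\aff\GC=\aff\GC'+\RR e$. Hence $\dim\Pi(\GC')=d$, contrary
to minimality.

Thus $\Pi$ maps $\GC$ isomorphically onto a full-dimensional polyhedron in $\LC$,
whose facets are projections of $(d-1)$-faces of $\PC$. So $\Pi(\GC)$ is defined in
$\LC$ by inequalities of the form $\pm\ell_j\ge0$. Its face $\Pi(\FC)$ is obtained
by turning some of them into equations.
\end{proof}

\textbf{The chambers.} A non-empty polytope has a vertex, so
$\Pi(\PC)=\bigcup_\BC\DC_\BC$ is a union of cells. Let $\QS$ consist of the closures
of these cells. For $\QC\in\QS$, take a rational point $y^0\in\relint\QC$, apply
Lemma~\ref{perturb} to $b+By^0$, and let $\Bases(\QC)$ be the set of $t^0$-feasible
bases.

These bases are feasible at $y^0$, and hence on all of $\relint\QC$ by
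Lemma~\ref{cells}. So Lemma~\ref{polar} gives
$\vertex\PC_y=\{\VC_\BC(y)\colon\BC\in\Bases(\QC)\}$ there. The slack of any
inequality at $\VC_\BC(y)$ is a non-negative affine function of $y\in\relint\QC$,
so it vanishes everywhere or nowhere. Thus the sets of inequalities tight at the
vertices do not depend on $y$. These sets determine the face lattice, so $\QS$
satisfies Definition~\ref{chdef}.

\textbf{Their number.} We recall the classical count (cf.\ \cite{Buck}). Let
$N(j,d)$ be the largest number of sign vectors of $j$ affine functions on a
$d$-dimensional space. A new hyperplane either leaves a cell whole or cuts it in
three, and then the middle part is a cell of the arrangement induced on the
hyperplane. So $N(j,d)\le N(j-1,d)+2N(j-1,d-1)$, with $N(0,d)=N(j,0)=1$. By
induction, for $j\le h$,
\[
N(j,d)\le\sum_{i=0}^d2^i\binom ji\le h^d\sum_{i\ge0}\frac{2^i}{i!}<8h^d .
\]

\textbf{The algorithm.} Build the ternary tree whose nodes at depth $j$ are the
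sign vectors of $\ell_1,\dots,\ell_j$ attained on $\Pi(\PC)$. To test a possible
child, apply (LP) to its sign conditions together with $Ax\le b+By$. There are
$O(h^{d+1})$ tests, each of cost $O^*(h)$. The leaves are the chambers, and each
comes with a point $y^0$ of size $\poly(\phi)$.

For each leaf, list $\Bases(\QC)$ by searching the graph of $\MC(t^0)$. This graph
is connected and has at most $\nu$ vertices, and the bases of adjacent vertices
differ in one index. So the search costs $O^*(\nu)$, and the total is
$O^*(h^{d+2}+h^d\nu)$.

To locate a point $y$, descend the tree according to the signs of
$\ell_1(y),\dots,\ell_s(y)$. This takes $O(n_yh)$ operations. \qed

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Take $\QS$ from Theorem~\ref{chambers} and $c$ from \eqref{cvec}.

\subsection{The formula on a fixed chamber}

For a base $\BC$, number its rows $1,\dots,n$, and write $w=c_\BC$,
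$\delta=|\det A_\BC|$, $P=P_\BC$ and $S=S_\BC$. For $g\in\ZZ^n$, define
\begin{equation}\label{Phi}
\Phi_\BC(g;\tau)=\prod_{i=1}^n\frac{\tau}{1-e^{-\delta w_i\tau}}\ \cdot
\sum_{\substack{r\in\{0,\dots,\delta-1\}^n\\ Pr-g\,\in\,S\ZZ^n}}e^{-\langle w,r\rangle\tau}.
\end{equation}
Since all $w_i\neq0$, this function is analytic at $\tau=0$, and its Taylor
coefficients are rational. Let $k!\,\pi_{\BC,k}(g)$ be the coefficient of
$\tau^{n-k}$. It depends only on $g$ modulo $S\ZZ^n$.

Now let $y\in\relint\QC$ and $t=b+By$. Then \eqref{LV} holds with
$\BS=\Bases(\QC)$. For $\tau>0$, we multiply it by $e^{\langle c,x\rangle\tau}$ and
sum over $x\in\ZZ^n$, one base at a time.

Put $z=\TC_\BC(y)=\lfloor t_\BC\rfloor$. We have $PA_\BC\ZZ^n=S\ZZ^n$ and
$\delta\ZZ^n\subseteq A_\BC\ZZ^n$. So division with remainder,
\[
z-A_\BC x=r+\delta q,
\]
is a bijection between the points $x\in\ZZ^n$ and the pairs $(r,q)$, where
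$q\in\ZZ^n$ is arbitrary and $r$ occurs in \eqref{Phi} for $g=Pz$. Under this
bijection, $\langle c,x\rangle=\langle w,z-r-\delta q\rangle$. Since $a_ix$ is an
integer, $a_ix>t_i$ holds if and only if $q_i<0$. The sum over $q$ therefore splits
into $n$ geometric series. For either sign of $w_i$, the $i$-th series converges
absolutely, and
\[
\sum_{q_i\in\ZZ}\bigl([w_i>0]-[q_i<0]\bigr)\,e^{-\delta w_iq_i\tau}
=\frac1{1-e^{-\delta w_i\tau}} .
\]
So the base $\BC$ contributes $\tau^{-n}e^{\langle w,z\rangle\tau}\Phi_\BC(Pz;\tau)$, and
\[
\tau^n\sum_{x\in\PC_y\cap\ZZ^n}e^{\langle c,x\rangle\tau}
=\sum_{\BC\in\Bases(\QC)}e^{\langle c_\BC,\TC_\BC(y)\rangle\tau}\,
\Phi_\BC\bigl(P_\BC\TC_\BC(y);\tau\bigr).
\]
Both sides are analytic at $0$, and comparing the coefficients of $\tau^n$ gives
\eqref{formula}. This proves item~1. As $|\Bases(\QC)|\le\nu$, it also proves the
bounds on the length and the degree.

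\subsection{How are the coefficients computed?}

Fix a base, and find $P$ and $S$ by (SNF). Only $\Phi_\BC$ modulo $\tau^{n+1}$ is
needed, so we work in $R=\QQ[\tau]/(\tau^{n+1})$. The first factor of \eqref{Phi} is
the inverse in $R$ of $\prod_i(1-e^{-\delta w_i\tau})/\tau$, and is found in
polynomial time.

For the second factor, let $G=\ZZ^n/S\ZZ^n$, a group of order $\delta$. An element
$\sum_{g\in G}\rho_gX^g$ of the group ring $R[G]$ is an array of $\delta$ entries
$\rho_g\in R$. Put $u_i=e^{-w_i\tau}X^{p_i}$, where $p_i$ is the $i$-th column of
$P$. Then
\begin{equation}\label{product}
\prod_{i=1}^n\bigl(1+u_i+\dots+u_i^{\delta-1}\bigr)
=\sum_{r\in\{0,\dots,\delta-1\}^n}e^{-\langle w,r\rangle\tau}X^{Pr},
\end{equation}
and the entry of this array at $g$ is exactly the sum in \eqref{Phi}.

Multiplying an array $Y$ by a power $u_i^j$ permutes its entries and scales them by
$e^{-jw_i\tau}$, at cost $O^*(\delta)$. The arrays $Y_j=(1+u_i+\dots+u_i^{j-1})Y$
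satisfy
\[
Y_{2j}=Y_j+u_i^jY_j,\qquad Y_{j+1}=Y+u_iY_j ,
\]
so $Y_\delta$ is reached in $O(\log\delta)$ such steps. Hence \eqref{product}, and
with it the table of all values $\pi_{\BC,k}(g)$, costs $O^*(\Delta)$. Every
intermediate entry is a sum of at most $\delta^n$ truncated series
$e^{-\langle w,r\rangle\tau}$ with $0\le r_i<\delta$, and $\delta w$ is an integer
vector of size $\poly(\phi)$. So all numbers have size $\poly(\phi)$.

We store this table, with $c_\BC$, $P_\BC$ and $S_\BC$, for at most $\nu$ bases in
each of at most $8h^d$ chambers. Together with Theorem~\ref{chambers}, this proves
item~2.

\subsection{What does a query cost?}

The chamber of $y$ is found with $O(n_yh)$ operations. For each of its bases, we do
the following:
\begin{enumerate}
\item Compute $z=\lfloor b_\BC+B_\BC y\rfloor$, with $O(n(n_y+1))$ operations.
\item Compute $g=P_\BC z\bmod S_\BC\ZZ^n$. At most $\log_2\Delta$ diagonal entries of
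$S_\BC$ exceed $1$, and only these coordinates of $g$ are needed. Read in mixed
radix, they give the address of $g$ in the table. This takes $O(n\log\Delta)$
operations.
\item Evaluate $\sum_k\pi_{\BC,k}(g)\langle c_\BC,z\rangle^k$ by Horner's rule, with
$O(n)$ operations.
\end{enumerate}
Summing over at most $\nu$ bases gives the bound in item~3. \qed

\end{document}
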